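\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\KA}{\mathcal K_{\mathcal A}}
\newcommand{\Nest}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathbb D(1,1)}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Hardy-Weyl algebra and the commutant of $H-M_x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be the closed algebra generated by the Hardy operator $H$ and multiplication by $x$ on $L^2[0,1]$. Agler and McCarthy identified $\A$, modulo its compact operators and up to an equivalent norm, with the lollipop algebra $A(\Lambda)$. We prove that the identification is completely isometric, that it does not lift to a homomorphism into $\A$, and that $\A$ consists exactly of the triangular operators in $C^*(\A)$.

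For $Z=H-M_x$, we prove that the eigenvectors span $L^2[0,1]$ and that $C^*(Z)=C^*(\A)$, answering two of their questions. We then determine the commutant of $Z$ and the norm-closed algebra that $Z$ generates, with a two-sided estimate for the norm.
\end{abstract}

\section{Introduction}

On $L^2=L^2[0,1]$, let $M_x$ be multiplication by $x$, let
\[
Hf(x)=\frac1x\int_0^x f(t)\,dt,
\]
and let $V=M_xH$ be the Volterra operator. The \emph{Hardy-Weyl algebra} $\A$, introduced by Agler and McCarthy \cite{am}, is the norm-closed unital algebra generated by $H$ and $M_x$. Write $\K$ for the compact operators and $\KA=\K\cap\A$. The \emph{lollipop} is the set
\[
\Lambda=[-1,0]\cup\overline{\DD},
\]
and $A(\Lambda)$ is the uniform algebra of continuous functions on $\Lambda$ that are analytic in the disc $\DD=\{|z-1|<1\}$. For $f\in A(\Lambda)$ put
\[
\gamma(f)=f(-M_x)+f(H)-f(0).
\]
The main theorem of \cite{am} is the following.

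\begin{thm}[Agler and McCarthy]\label{thmam}
The map $f\mapsto[\gamma(f)]$ is an algebra isomorphism of $A(\Lambda)$ onto $\A/\KA$, and $\|f\|\le\|[\gamma(f)]\|\le3\|f\|$.
\end{thm}

Inverting it gives the symbol map $\theta:\A\to A(\Lambda)$, with kernel $\KA$. Our first result puts Theorem \ref{thmam} in its best possible form. Let $\Nest={\rm AlgLat}(V)$ be the algebra of operators that leave every $L^2[s,1]$ invariant.

\begin{thm}\label{thmA}
(i) The isomorphism in Theorem \ref{thmam} is a complete isometry.

(ii) $\A=C^*(\A)\cap\Nest$.

(iii) There is no algebra homomorphism $\kappa:A(\Lambda)\to\A$, continuous or not, with $\theta\circ\kappa={\rm id}$.
\end{thm}

Polynomials can be lifted multiplicatively, because $Z=H-M_x$ has symbol $z$. The rest of the paper determines how far this lifting extends. It is shown in \cite{am} that the eigenvalues of $Z$ fill the set $\Omega=(-1,0]\cup\DD$. That paper ends by asking whether the eigenvectors span $L^2$, and whether the unital $C^*$-algebra $C^*(Z)$ is all of $C^*(\A)$. Both answers are yes.

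\begin{thm}\label{thmB}
The eigenvectors of $Z$ with eigenvalues in $(-1,0)$ span a dense subspace of $L^2$. The operator $Z$ is irreducible, and $C^*(Z)=C^*(\A)$.
\end{thm}

Let $\A_Z$ be the norm-closed unital algebra generated by $Z$. Agler and McCarthy found a necessary condition on its symbols: if $X\in\A_Z$, then $\theta(X)$ is $C^m$ on $(-\frac2{2m+1},0)$ for every $m\ge1$. To give a necessary and sufficient condition we need some notation. For $0\le a\le1$ let
\[
Z_a=H-aM_x,\qquad \Omega_a=(-a,0]\cup\DD ,
\]
so that $\Omega_0=\DD$. Each $\la\in\Omega_a$ is an eigenvalue of $Z_a$, with an eigenvector $e_{a,\la}$ of integral $1$, given in \eqref{eqe}. We write $e_\la=e_{1,\la}$.

\begin{defin}
Let $\HH_a$ be the Hilbert space of functions on $\Omega_a$ of the form
\[
\F_ag(\la)=\int_0^1g(x)e_{a,\la}(x)\,dx,\qquad g\in L^2,
\]
with $\|\F_ag\|_a=\|g\|$. For a function $\phi$ on $\Omega$ and $0\le a<1$, let
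\[
D_a\phi(\la)=\frac{\phi(\la)-\phi(-a)}{\la+a}\quad(\la\in\Omega_a),\qquad N_a(\phi)=\|D_a\phi\|_a,
\]
where $N_a(\phi)=\infty$ if $D_a\phi\notin\HH_a$. Let $\M$ be the space of functions $\phi$ on $\Omega$ for which
\[
\|\phi\|_\M=\sup_\Omega|\phi|+\sup_{0\le a<1}\sqrt{1-a}\;N_a(\phi)<\infty .
\]
\end{defin}

We shall see that $\F_a$ is injective. Corollary \ref{corPW} computes the norm of $\HH_a$ by an explicit integral transform. Throughout, $\lesssim$ and $\asymp$ denote inequalities with absolute constants.

\begin{thm}\label{thmC}
The formula $Xe_\la=\phi_X(\la)e_\la$ defines an algebra isomorphism $X\mapsto\phi_X$ of the commutant $\{Z\}'$ onto $\M$, and $\|X\|\asymp\|\phi_X\|_\M$. The polynomials in $Z$ are strongly dense in $\{Z\}'$.
\end{thm}

\begin{thm}\label{thmD}
We have $\A_Z=\A\cap\{Z\}'$. The map $\theta$ is an isomorphism of $\A_Z$ onto
\[
\Big\{f\in A(\Lambda):\ \lim_{a\to1^-}\sqrt{1-a}\;N_a(f)=0\Big\},
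\]
and $\|X\|\asymp\|\theta(X)\|_\M$ for $X\in\A_Z$.
\end{thm}

Thus $\A_Z$ is a maximal abelian subalgebra of $\A$. In Corollary \ref{corsharp} we show that the intervals $(-\frac2{2m+1},0)$ cannot be enlarged, even by one endpoint.

Apart from \cite{am}, the closest work we know concerns $M_x\pm V$. These operators can be studied through multiplication on a first order Sobolev space (see Sarason \cite{sar}). Waterman \cite{wat} proved that the algebra generated by $M_x-V$ is maximal abelian and reflexive. In $Z=-M_x+M_{1/x}V$ the coefficient of $V$ is unbounded. Informally, the order of the Sobolev space becomes $1/|\la|$, which is infinite where the stick of the lollipop meets the disc. Theorem \ref{thmB} rests on an identity of Kendall \cite{ken} from the theory of dams. Theorems \ref{thmC} and \ref{thmD} rest on energy estimates for the kernel of $p(Z)$.

\section{Preliminaries}

Let $P_a$ be the projection onto $L^2[0,a]$, and $P_a^\perp=1-P_a$. Then $T\in\Nest$ if and only if $P_aT=P_aTP_a$ for all $a$. Clearly $\A\subset\Nest$.

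By a theorem of Brown, Halmos and Shields \cite{bhs}, $1-H$ is unitarily equivalent to the backward shift. In particular $\Re H\ge0$. For $\phi$ bounded and analytic on $\DD$, the operator $\phi(H)$ has norm $\sup|\phi|$, and the same holds for matrix-valued $\phi$. It is determined by
\[
\phi(H)x^{1/\la-1}=\phi(\la)x^{1/\la-1},\qquad\la\in\DD .
\]
For $\psi\in C(\partial\DD)$, let $H_\psi$ be the corresponding Toeplitz operator. Thus $\psi\mapsto H_\psi$ is the contractive linear map with $H_{z^n}=H^n$ and $H_{\bar z^n}=(H^*)^n$.

Besides Theorem \ref{thmam}, we use three results from \cite{am}.

\begin{enumerate}
\item[(AM1)] $C^*(\A)$ consists of the operators $f(-M_x)+H_f-f(0)+K$ with $f\in C(\partial\Lambda)$ and $K\in\K$. Sending this operator to $f$ is a $*$-homomorphism onto $C(\partial\Lambda)$ with kernel $\K$.
\item[(AM2)] $\Nest\cap\K\subset\A$.
\item[(AM3)] The point spectrum of $Z$ is $\Omega$, and each eigenspace is one-dimensional.
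\end{enumerate}

From (AM2) we get $\KA=\Nest\cap\K$, which settles the remaining question in \cite{am}, on describing $\KA$. By Ringrose's theorem \cite{rin}, a compact operator that leaves a continuous nest invariant is quasinilpotent. This gives the following lemma.

\begin{lem}\label{lemspec}
The spectrum of $X\in\A$ is contained in $\theta(X)(\Lambda)$.
\end{lem}
\begin{proof}
Suppose $\theta(X)$ has no zeros, and let $Y=\gamma(1/\theta(X))$. Then $XY$ and $YX$ lie in $1+\KA$, so both are invertible. Apply this to $X-\la$.
\end{proof}

By Mergelyan's theorem, the polynomials are dense in $A(\Lambda)$.

\section{The lollipop isomorphism}

In this section we prove Theorem \ref{thmA}. Part (i) can also be deduced from (AM1), (AM2) and general results on compact approximation in nest algebras; compare Davidson and Power \cite{dp}. We give a direct argument.

\begin{proof}[Proof of (i)]
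Let $f$ be a square matrix over $A(\Lambda)$. By (AM1) and the maximum principle, the essential norm of $\gamma(f)$ is $\|f\|$. Hence $\|[\gamma(f)]\|\ge\|f\|$.

For $0<a<1$, the direct sum $T=P_af(H)P_a+P_a^\perp f(-M_x)$ has norm at most $\|f\|$. Since $P_af(H)=P_af(H)P_a$,
\[
\gamma(f)-T=P_a\big(f(-M_x)-f(0)\big)+P_a^\perp\big(f(H)-f(0)\big).
\]
The operator $P_a^\perp H$ is compact, so polynomial approximation shows that the last term has entries in $\Nest\cap\K=\KA$. Therefore
\[
\|[\gamma(f)]\|\le\|f\|+\max_{-a\le t\le0}\|f(t)-f(0)\| .
\]
Now let $a\to0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $X=f(-M_x)+H_f-f(0)+K$ be as in (AM1), and suppose $X\in\Nest$. Let $U_a$ be the isometry onto $L^2[0,a]$ whose adjoint is $U_a^*g(x)=\sqrt a\,g(ax)$. Since $U_a^*H=HU_a^*$, we have $U_a^*H_\psi U_a=H_\psi$ when $\psi$ is $z^n$ or $\bar z^n$, and hence for all continuous $\psi$. Also $\|KP_a\|\to0$ as $a\to0$. So $U_a^*XU_a\to H_f$ in norm. Each $U_a^*XU_a$ is in $\Nest$, and therefore $H_f\in\Nest$.

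It follows that $U_a^*H_f=U_a^*H_fP_a=H_fU_a^*$. As $H=\int_0^1a^{-1/2}U_a^*\,da$, the operator $H_f$ commutes with $H$. A Toeplitz operator that commutes with the backward shift is co-analytic, which here means that $f$ extends to an element of $A(\Lambda)$. Then $X-\gamma(f)\in\Nest\cap\K$, so $X\in\A$. The reverse inclusion is clear.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $f_1=\theta(-M_x)$ and $f_2=\theta(H)$. Then $f_2\ne0$ and $f_2f_1=0$. If $\kappa$ exists, then $\kappa(f_1)=-M_x+K$ with $K\in\KA$. For $s>0$, the restriction of this operator to $L^2[s,1]$ is $-M_x(1-M_{1/x}K)$, which is invertible by Ringrose's theorem. So $\kappa(f_1)$ has dense range. Since $\kappa(f_2)\kappa(f_1)=0$, we get $\kappa(f_2)=0$, a contradiction.
\end{proof}

\section{The eigenvectors of $H-M_x$}

For $\la\in\Omega_a$ define
\begin{equation}\label{eqe}
F_{a,\la}(x)=\exp\Big(-\int_x^1\frac{dt}{t(\la+at)}\Big),\qquad
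e_{a,\la}(x)=F_{a,\la}'(x)=\frac{F_{a,\la}(x)}{x(\la+ax)} .
\end{equation}
When $\la<0$, both functions are defined to be $0$ for $ax\le-\la$. For $\la\neq0$, wherever $F_{a,\la}$ is non-zero it equals $\big(x(\la+a)/(\la+ax)\big)^{1/\la}$. One checks that $e_{a,\la}\in L^2$, that its integral is $1$, and that $Z_ae_{a,\la}=\la e_{a,\la}$. In particular $e_{0,\la}=\la^{-1}x^{1/\la-1}$, so $\F_0$ is injective. A change of variable gives
\begin{equation}\label{eqscale}
e_\la(ax)=(\la+a)\,e_\la(a)\,e_{a,\la}(x),\qquad a>0,\ \la\in\Omega_a .
\end{equation}
The kernel of $H$ is real, so $\F_aZ_a^*g=\la\,\F_ag$. Hence, for every polynomial $q$,
\begin{equation}\label{eqpoly}
\F_a\big(q(Z_a^*)1\big)=q .
\end{equation}

\subsection{An inversion formula}

The next identity gives the Laplace transform of the Kendall-Ressel distribution; see \cite{ken} and \cite[Section 3.2]{bkkk}. We include a proof.

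\begin{lem}\label{lemken}
If $y>1$ and $t>1$, then
\[
\int_y^\infty\frac{y(\tau-y)^{\tau-1}}{\Gamma(\tau+1)}\,(te^{-t})^\tau\,d\tau=e^{-ty}.
\]
\end{lem}
\begin{proof}
Let $w(z)=z-\log z$. For $\tau>y$, Laplace inversion gives
\[
\frac{y(\tau-y)^{\tau-1}}{\Gamma(\tau+1)}
=\frac{(\tau-y)^{\tau-1}}{\Gamma(\tau)}-\frac{(\tau-y)^{\tau}}{\Gamma(\tau+1)}
=\frac1{2\pi i}\int_{\Re z=1}e^{-yz}e^{\tau w(z)}w'(z)\,dz .
\]
Multiply by $e^{-\tau w(t)}$ and integrate over $\tau>y$. On the line we have $|e^{\tau w(z)}|=e^\tau|z|^{-\tau}$, and $w(t)>1$, so Fubini's theorem applies. The result is
\[
\frac{e^{-yw(t)}}{2\pi i}\int_{\Re z=1}\frac{z^{-y}w'(z)}{w(t)-w(z)}\,dz .
\]
On the half-plane $\Re z>1$ we have $\Re w'>0$, so $w$ is injective there and the only pole is $z=t$. The integrand is $O(|z|^{-y-1})$. Closing the contour to the right gives $e^{-yw(t)}t^{-y}=e^{-ty}$.
\end{proof}

\begin{prop}\label{propinv}
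Let $0<a\le1$, $v=1/a$, $g\in L^2$ and $\psi=\F_ag$. Put $u(y)=g(v/y)/y$ for $y>v$. Then for $t>1$,
\begin{equation}\label{eqinv}
\int_v^\infty u(y)e^{-ty}\,dy=\int_v^\infty\psi\Big(-\frac1\tau\Big)\frac{(\tau-v)^\tau}{\tau\,\Gamma(\tau+1)}\,(te^{-t})^\tau\,d\tau .
\end{equation}
In particular, if $\psi$ vanishes on $(-a,0)$ then $g=0$.
\end{prop}
\begin{proof}
For $\tau>v$, the function $F_{a,-1/\tau}(v/y)$ equals $\big((\tau-y)/(\tau-v)\big)^\tau$ when $v\le y<\tau$, and vanishes when $y\ge\tau$. So
\[
\psi\Big(-\frac1\tau\Big)=\frac{\tau}{(\tau-v)^\tau}\int_v^\tau u(y)\,y(\tau-y)^{\tau-1}\,dy .
\]
Substitute this in the right side of \eqref{eqinv} and use Lemma \ref{lemken}. Fubini's theorem applies because the kernel is positive and $u\in L^2[v,\infty)$. The last assertion follows from uniqueness for the Laplace transform.
\end{proof}

We have $\|u\|^2=a\|g\|^2$, so the Paley-Wiener theorem gives the following.

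\begin{cor}\label{corPW}
Let $0<a\le1$, and let $\psi$ be continuous on $(-a,0)$. Then $\psi$ extends to an element of $\HH_a$ if and only if the right side of \eqref{eqinv} converges absolutely for $t>1$ to a function $\Psi$ for which $e^{t/a}\Psi(t)$ extends to an element of the Hardy space of the right half-plane. The extension of $\psi$ is unique, and
\[
\|\psi\|_a^2=\frac1{2\pi a}\int_{-\infty}^\infty|\Psi(i\xi)|^2\,d\xi .
\]
\end{cor}

For sufficiency, note that the right side of \eqref{eqinv} is a Laplace transform in the variable $t-\log t$, so it determines $\psi$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Density is the case $a=1$ of Proposition \ref{propinv}. Let $Q$ be an orthogonal projection that commutes with $Z$. By (AM3), $Qe_\la=c_\la e_\la$ with $c_\la\in\{0,1\}$. For $\la,\la'\in(-1,0)$ we have $\langle e_\la,e_{\la'}\rangle>0$, so $c_\la=c_{\la'}$. By density, $Q$ is $0$ or $1$.

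Thus $C^*(Z)$ is irreducible. It contains $Z^*Z-ZZ^*$, which is compact by (AM1) and non-zero by irreducibility. So $C^*(Z)\supset\K$. The image of $Z$ in $C(\partial\Lambda)$ is $z$, which generates that $C^*$-algebra. Hence $C^*(Z)=C^*(\A)$.
\end{proof}

\subsection{A cyclic vector}

Let $\la<-a$. Since $\Re H\ge0$, the operator $Z_a^*-\la$ is invertible. We claim that
\begin{equation}\label{eqres}
(Z_a^*-\la)^{-1}1=-\frac{G(x)}{\la+ax},\qquad\text{where }\ G(x)=\Big(\frac{x(\la+a)}{\la+ax}\Big)^{-1/\la}\in(0,1].
\end{equation}
Indeed, if $g=-G/(\la+ax)$ then $G'=g/x$. So $H^*g(x)=\int_x^1g(t)\,dt/t=1-G(x)$, and $(Z_a^*-\la)g=1$.

\begin{lem}\label{lemcyc}
Let $0<a\le1$ and $0\le\delta\le\frac14$. The vectors $q(Z_a^*)1$, for $q$ a polynomial, are dense in the space $x^\delta L^2$ with norm $\|x^{-\delta}g\|$. In particular, the polynomials are dense in $\HH_a$.
\end{lem}
\begin{proof}
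By Hardy's inequality, $H^*$ has norm at most $(\frac12-\delta)^{-1}\le4$ on $x^\delta L^2$. Suppose $f\in x^{-\delta}L^2$ and $\int f\,q(Z_a^*)1=0$ for all $q$. By the Neumann series, $\int f\,(Z_a^*-\la)^{-1}1=0$ for $\la<-5$. Put $\nu=-1/\la$, $y=1/(ax)$ and $u(y)=f(x)/y$. By \eqref{eqres},
\[
0=\Gamma(\nu+1)\int_{1/a}^\infty\frac{u(y)\,dy}{(y-\nu)^{\nu+1}}=\int_0^\infty U(t)\,(te^t)^\nu\,dt,\qquad0<\nu<\tfrac15,
\]
where $U$ is the Laplace transform of $u$. The integrals converge absolutely, because $y^{-\delta}u\in L^2$. Since $t\mapsto te^t$ is increasing, uniqueness for the Mellin transform gives $U=0$. So $f=0$.
\end{proof}

\section{Estimates for the kernel of $p(Z)$}

Fix a polynomial $p$. For $0\le a\le1$ and $n\ge0$ let
\[
h_n(a)=h_n(a,\cdot)=(D_a^np)(Z_a^*)1 .
\]
(For polynomials, $D_a$ and $N_a$ also make sense at $a=1$.) Each $h_n$ is a polynomial in $a$, $x$ and $\log x$. By \eqref{eqpoly}, $\|h_0(a)\|=\|p\|_a$ and $\|h_1(a)\|=N_a(p)$. We shall see in Section \ref{seccomm} that $x^{-1}h_1(x,s/x)$ is the kernel of $p(Z)-p(-M_x)$. Write $L=x\,\partial_x$.

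\begin{lem}
With $b=(1-x)h_{n+1}$, we have
\begin{align}
Lh_n&=-h_{n+1}+aLb,\label{eq1}\\
a\,\partial_ah_n&=Lh_n+(1-na)h_{n+1},\label{eq2}\\
\partial_ah_n&=Lb-nh_{n+1}=(1-na)Lb+nLh_n .\label{eq3}
\end{align}
\end{lem}
\begin{proof}
The polynomial $D_a^np-(\la+a)D_a^{n+1}p$ is constant. So $h_n-H^*h_{n+1}-ab$ does not depend on $x$. Since $LH^*=-1$, this gives \eqref{eq1}.

Let $R=a\partial_a-L$, acting on polynomials $f$ in $a$, $x$ and $\log x$. It commutes with multiplication by $ax$, and $RH^*f=H^*Rf+f(a,1)$. Hence $RZ_a^*f=Z_a^*Rf+f(a,1)$. The value of $(Z_a^*)^k1$ at $x=1$ is $(-a)^k$. Induction on the degree now shows that
\[
R\,q(Z_a^*)1=(D_aq)(Z_a^*)1
\]
for every polynomial $q$ that does not depend on $a$. Combining this with $\partial_aD_a^np=-nD_a^{n+1}p$ gives \eqref{eq2}. Finally, \eqref{eq3} follows from \eqref{eq1} and \eqref{eq2}.
\end{proof}

Define
\[
E_n(a)=\int_0^1|h_n|^2dx,\qquad W_n(a)=\int_0^1(1-x)|h_n|^2dx,\qquad B(a)=\int_0^1(1-x)^2|h_3|^2dx .
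\]

\begin{lem}
The following inequalities hold:
\begin{align}
E_n'&\ge(1-na)W_{n+1}-(n+1)E_n&&(n=0,1;\ 0\le a\le1),\label{eqE}\\
W_1'&\ge\tfrac12E_1-2W_1&&(0\le a\le1),\label{eqW1}\\
W_2'&\ge E_2+\tfrac14B-4W_2&&(0\le a\le\tfrac14).\label{eqW2}
\end{align}
\end{lem}
\begin{proof}
Let $\rho$ be $1$ or $1-x$, and let $\rho^\sharp=(x\rho)'$. Integration by parts gives
\[
2\Re\int\rho\,(Lh_n)\bar h_n=\rho(1)|h_n(a,1)|^2-\int\rho^\sharp|h_n|^2 .
\]
Since $b$ vanishes at $x=1$, integration by parts and \eqref{eq1} also give
\begin{align*}
2\Re\int\rho\,(Lb)\bar h_n&=-2\Re\int\rho^\sharp b\bar h_n-2\Re\int\rho\,b\,\overline{Lh_n}\\
&=\int\Big(2\rho(1-x)|h_{n+1}|^2+a\rho^\sharp|b|^2-2\rho^\sharp\Re(b\bar h_n)\Big).
\end{align*}
Call the last integrand $I$. By \eqref{eq3},
\[
\frac d{da}\int\rho|h_n|^2\ge(1-na)\int I-n\int\rho^\sharp|h_n|^2 .
\]
If $\rho=1$, then $I\ge(1-x)|h_{n+1}|^2-|h_n|^2$, which proves \eqref{eqE}.

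If $\rho=1-x$, then $\rho^\sharp=1-2x$. So $-\int\rho^\sharp|h_n|^2=E_n-2W_n$ and
\[
I\ge(2-a)|b|^2-2|b||h_n| .
\]
For $n=1$, use $I\ge-|h_1|^2/(2-a)$ and $(1-a)/(2-a)\le\frac12$ to get \eqref{eqW1}. For $n=2$, use $I\ge(1-a)|b|^2-|h_2|^2$ to get \eqref{eqW2}.
\end{proof}

We shall use these through Gronwall's inequality. If $Y'\ge P-CY$ on $[a,a']\subset[0,1]$, with $Y,P\ge0$, then $Y(a)+\int_a^{a'}P\le e^CY(a')$.

\begin{prop}\label{propest}
(i) If $0\le a\le a'\le1$, then $N_a(p)\lesssim N_{a'}(p)$.

(ii) If $0\le a<1$, then $\|p\|_a+(1-a)N_a(p)\lesssim\|p\|_1$.

(iii) If $0\le a\le\frac12$, then $\|h_1(a)-h_1(0)\|\lesssim\sqrt a\;N_{1/2}(p)$.

(iv) If $\frac12\le c<1$ and $0\le\sigma\le c$, then
\[
\int_0^\sigma|h_1(c,s/c)|^2\,ds\lesssim\frac1{1-\sigma}\ \sup_{\sigma\le a\le c}(1-a)N_a(p)^2 .
\]
\end{prop}
\begin{proof}
(i) This follows from \eqref{eqE} with $n=1$.

(ii) By \eqref{eqE} with $n=0$, both $E_0(a)$ and $\int_0^1W_1$ are $\lesssim E_0(1)$. Put $r=1-a$, and choose $a_1\in[1-r/2,1]$ with $W_1(a_1)\lesssim E_0(1)/r$. By (i) and \eqref{eqW1},
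\[
rE_1(a)\lesssim\int_a^{a_1}E_1\lesssim W_1(a_1)\lesssim E_0(1)/r .
\]

(iii) By (i) we may assume $a\le\frac18$. By \eqref{eqE} with $n=1$, there is $a_1\in[\frac18,\frac14]$ with $W_2(a_1)\lesssim E_1(\frac12)$. Then \eqref{eqW2} gives
\begin{equation}\label{eqaux}
\max_{[0,1/8]}W_2+\int_0^{1/8}(E_2+B)\lesssim E_1(\tfrac12).
\end{equation}
By \eqref{eq3}, $\partial_ah_1=(1-x)Lh_2-(1+x)h_2$. By \eqref{eq2}, $Lh_2=a\partial_ah_2-(1-2a)h_3$. Therefore
\[
\partial_a\big(h_1-a(1-x)h_2\big)=-2h_2-(1-2a)(1-x)h_3 .
\]
Integrate from $0$ to $a$, and apply the Cauchy-Schwarz inequality and \eqref{eqaux}.

(iv) Call the supremum $m^2$, and let $t=(1+\sigma)/2$. If $t\ge c$, the integral is at most $E_1(c)\le2m^2/(1-\sigma)$. So assume $t<c$, and write $k_a(s)=h_1(a,s/a)$ for $t\le a\le c$ and $0<s<\sigma$. By \eqref{eq2},
\[
\partial_ak_a(s)=\frac{1-a}a\,h_2(a,s/a).
\]
In this range $a\ge\frac12$ and $1-s/a\ge1-t$. Hence
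\[
\|\partial_ak_a\|_{L^2[0,\sigma]}\lesssim(1-t)^{-1/2}(1-a)\,W_2(a)^{1/2}.
\]
Let $r_j=2^{-j}(1-t)$ and $I_j=[1-r_j,1-r_{j+1}]\cap[t,c]$ for $j\ge0$. By \eqref{eqE} with $n=1$, we have $\int_{I_j}(1-a)W_2\lesssim m^2/r_j$. So $\int_{I_j}(1-a)W_2^{1/2}\lesssim m\sqrt{r_j}$ by Cauchy-Schwarz. Summing over $j$ gives $\|k_c-k_t\|_{L^2[0,\sigma]}\lesssim m$. Finally, $\|k_t\|^2_{L^2[0,\sigma]}\le E_1(t)\le2m^2/(1-\sigma)$.
\end{proof}

\begin{cor}\label{corext}
(a) If $\psi\in\HH_1$ and $0\le a<1$, then
\[
\|\psi\|_a+(1-a)N_a(\psi)\lesssim\|\psi\|_1,\qquad N_a\big((1+\la)\psi\big)\lesssim\|\psi\|_1 .
\]
(b) Let $\phi$ be a function on $\Omega$, and suppose $N_c(\phi)<\infty$ for some $c\in[\frac12,1)$. Then $D_a\phi\in\HH_a$ for $0\le a\le c$, and $h(a)=\F_a^{-1}D_a\phi$ is a continuous map from $[0,c]$ to $L^2$. Parts (i) (for $a'\le c$), (iii) and (iv) of Proposition \ref{propest} hold with $\phi$ and $h$ in place of $p$ and $h_1$.
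\end{cor}
\begin{proof}
Convergence in $\HH_a$ implies pointwise convergence on $\Omega_a$. For (a), approximate $\psi$ in $\HH_1$ by polynomials $q_j$, using Lemma \ref{lemcyc}. Apply part (ii) of the proposition to $q_j$ and to differences of the $q_j$. Apply part (i), with $a'=1$, in the same way to $(1+\la)q_j$.

For (b), choose polynomials $q_j\to D_c\phi$ in $\HH_c$, and let $p_j=\phi(-c)+(\la+c)q_j$. Then $p_j\to\phi$ pointwise on $\Omega_c\cup\{-c\}$. By (i), the functions $h_1(a)$ attached to $p_j$ converge in $L^2$, uniformly for $0\le a\le c$. Applying $\F_a$ identifies the limit as $h(a)$, and the estimates pass to the limit.
\end{proof}

\section{The commutant of $Z$}\label{seccomm}

Let $X\in\{Z\}'$. By (AM3), $Xe_\la=\phi_X(\la)e_\la$ for a function $\phi_X$ on $\Omega$ with $|\phi_X|\le\|X\|$. The map $X\mapsto\phi_X$ is a homomorphism, and it is injective by Theorem \ref{thmB}. If $X^t$ is the transpose of $X$ for the pairing $\int fg$, then $\F_1X^tg=\phi_X\,\F_1g$. So multiplication by $\phi_X$ acts on $\HH_1$ with norm $\|X\|$. By \eqref{eqres}, for $r>0$,
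\begin{equation}\label{eqtest}
\Big\|\frac1{1+r+\la}\Big\|_1^2\le\int_0^1\frac{dx}{(1+r-x)^2}\le\frac1r .
\end{equation}

\begin{prop}\label{propnec}
If $X\in\{Z\}'$, then $\|\phi_X\|_\M\lesssim\|X\|$.
\end{prop}
\begin{proof}
Let $\phi=\phi_X$, fix $a\in[0,1)$, and put $r=1-a$. By \eqref{eqtest}, the function
\[
\psi=\frac{\phi-\phi(-a)}{1+r+\la}
\]
lies in $\HH_1$, with $\|\psi\|_1\le2\|X\|/\sqrt r$. Since $\psi(-a)=0$ and $1+r+\la=(\la+a)+2r$, we have $D_a\phi=\psi+2rD_a\psi$. Corollary \ref{corext}(a) gives $N_a(\phi)\lesssim\|X\|/\sqrt r$.
\end{proof}

\begin{prop}\label{propsuf}
Let $\phi\in\M$. There is $X\in\{Z\}'\cap\Nest$ with $\phi_X=\phi$ and $\|X\|\lesssim\|\phi\|_\M$. If $\sqrt{1-a}\,N_a(\phi)\to0$ as $a\to1$, then $X-\phi(-M_x)-\phi(H)+\phi(0)$ is compact.
\end{prop}
\begin{proof}
Let $h(a)=\F_a^{-1}D_a\phi$ for $0\le a<1$. By Corollary \ref{corext}(b), we may take $h$ to be jointly measurable. For $0<s<x<1$ put
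\[
k(x,s)=x^{-1}h(x,s/x),\qquad k_0(x,s)=x^{-1}h(0,s/x).
\]
Define $Tf(x)=\int_0^xk(x,s)f(s)\,ds$, and define $T_0$ in the same way from $k_0$. For each fixed $x$, these are bounded functionals of $f\in L^2$.

Since $D_0\phi\in\HH_0$, the function $\phi$ is analytic on $\DD$, and
\[
T_0x^{1/\la-1}=\la\,D_0\phi(\la)\,x^{1/\la-1}=(\phi(\la)-\phi(0))\,x^{1/\la-1}.
\]
These vectors span $L^2$, so $T_0=\phi(H)-\phi(0)$. Now write
\[
T-T_0=P_{1/2}(T-T_0)-P_{1/2}^\perp T_0+T_1,\qquad T_1=P_{1/2}^\perp T .
\]
The squared Hilbert-Schmidt norms of the first two terms are
\[
\int_0^{1/2}\|h(x)-h(0)\|^2\,\frac{dx}x\qquad\text{and}\qquad N_0(\phi)^2\log2 .
\]
Both are $\lesssim N_{1/2}(\phi)^2$, by parts (iii) and (i) of Proposition \ref{propest}, as extended in Corollary \ref{corext}.

To estimate $T_1$, let $m(\sigma)=\sup_{\sigma\le a<1}\sqrt{1-a}\,N_a(\phi)$. By part (iv),
\begin{equation}\label{eqrow}
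\int_0^s|k(x,\xi)|^2\,d\xi\lesssim\frac{m(s)^2}{1-s}\qquad(x\ge\tfrac12,\ 0\le s\le x).
\end{equation}
So $T_1P_\sigma$ is Hilbert-Schmidt for each $\sigma<1$. Also, \eqref{eqrow} and integration by parts give
\[
\int_\sigma^x|k(x,s)|^2(1-s)^{1/2}\,ds\lesssim m(\sigma)^2(1-x)^{-1/2}\qquad(x\ge\max(\sigma,\tfrac12)).
\]
We now apply Schur's test. By Cauchy-Schwarz,
\[
\|T_1P_\sigma^\perp f\|^2\lesssim m(\sigma)^2\int_0^1(1-x)^{-1/2}\int_0^x|f(s)|^2(1-s)^{-1/2}\,ds\,dx=2\,m(\sigma)^2\|f\|^2 .
\]
Taking $\sigma=0$ shows that $\|T_1\|\lesssim\|\phi\|_\M$. If $m(\sigma)\to0$ as $\sigma\to1$, then $T_1$ is compact.

The function $\phi$ is bounded and measurable on $(-1,0)$, so we may define $X=\phi(-M_x)+T\in\Nest$. We have proved the norm estimate and the compactness assertion. If $\la\in\Omega_a$, then \eqref{eqscale} gives
\[
Te_\la(a)=\int_0^1h(a,x)e_\la(ax)\,dx=(\la+a)e_\la(a)D_a\phi(\la)=(\phi(\la)-\phi(-a))\,e_\la(a).
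\]
If $\la<-a$, both ends of this equation vanish. So $Xe_\la=\phi(\la)e_\la$ for all $\la\in\Omega$. By Theorem \ref{thmB}, $X$ commutes with $Z$.
\end{proof}

Propositions \ref{propnec} and \ref{propsuf} prove the first assertion of Theorem \ref{thmC}.

\section{The algebra generated by $Z$}

It remains to approximate by polynomials. We need convergence in $\HH_1$ and on the disc at the same time.

\begin{lem}\label{lemshift}
For $\la\in\DD$ and $0<\delta\le\frac14$,
\[
\|x^\delta e_\la\|\lesssim\delta^{-1/2},\qquad\|x^\delta e_\la-e_{\la/(1+\delta\la)}\|\lesssim\delta^{1/2}.
\]
\end{lem}
\begin{proof}
Put $\mu=1/\la$, so that $\Re\mu>\frac12$. The unitary $f\mapsto f(1/y)/y$ onto $L^2[1,\infty)$ takes $e_\la$ to
\[
\varepsilon_\mu(y)=\frac{\mu y}{\mu+y}\exp\Big(-\int_1^y\frac{du}{1+\la u}\Big).
\]
The point $1+\la u$ lies in the disc with diameter $[0,1+2u]$, so $\Re(1+\la u)^{-1}\ge(1+2u)^{-1}$. If $u\le|\mu|$, we also have $\Re(1+\la u)^{-1}\ge\frac12$. Put $\ell=\min(y,\max(1,|\mu|))$. Since $|\mu+y|\ge\max(|\mu|,y)$, we get
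\[
|\varepsilon_\mu(y)|\le\ell\,e^{-(\ell-1)/2}\Big(\frac{1+2\ell}{1+2y}\Big)^{1/2}.
\]
Moreover,
\[
\frac{\partial_\mu\varepsilon_\mu}{\varepsilon_\mu}+\log y=\frac1\mu-\frac1{\mu+y}+\int_1^y\Big(\frac1u-\frac u{(\mu+u)^2}\Big)du .
\]
The modulus of the integrand is at most $2/u$, and is at most $3|\mu|/u^2$ when $u\ge|\mu|$. So this expression has modulus $\lesssim\ell$. Therefore, uniformly in $\mu$,
\[
|\varepsilon_\mu(y)|+|\partial_\mu\varepsilon_\mu(y)+\varepsilon_\mu(y)\log y|\lesssim y^{-1/2}.
\]
The first estimate follows at once. For the second, integrate $\frac d{dc}\big(y^{c-\delta}\varepsilon_{\mu+c}\big)$ over $0\le c\le\delta$ to get
\[
\|\varepsilon_{\mu+\delta}-y^{-\delta}\varepsilon_\mu\|\lesssim\int_0^\delta\|y^{c-\delta-1/2}\|\,dc=\sqrt{2\delta}.\qedhere
\]
\end{proof}

\begin{lem}\label{lemapp}
Let $\psi\in\HH_1$ be bounded on $\DD$, and let $\phi=(1+\la)\psi$. There are polynomials $p_j$, bounded in $\M$, that converge to $\phi$ pointwise on $\Omega$. If $\psi$ is uniformly continuous on $\DD$, they converge in $\M$.
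\end{lem}
\begin{proof}
For $-1<\la<0$ and $1\le y<-1/\la$,
\[
(1+\la)\,e_\la(1/y)=y^2\Big(1+\frac{\la(y-1)}{1+\la}\Big)^{-(1+\la)/\la}\le y^2e^{1-y}\le2 .
\]
The same bound holds for $\la=0$. Since $e_\la$ is a probability density, $\|e_\la\|^2\le2/(1+\la)$ for $-1<\la\le0$. Together with Corollary \ref{corext}(a), this gives
\begin{equation}\label{eqM}
\|(1+\la)\chi\|_\M\lesssim\|\chi\|_1+\sup_{\DD}|\chi|,\qquad\chi\in\HH_1 .
\end{equation}

Let $\psi=\F_1g$. By Lemma \ref{lemcyc}, for $0<\delta\le\frac14$ there is a polynomial $q_\delta$ with
\[
\|x^{-\delta}q_\delta(Z^*)1-g\|<\delta .
\]
Then $q_\delta\to\psi$ in $\HH_1$ as $\delta\to0$. By Lemma \ref{lemshift},
\[
\Big|q_\delta(\la)-\psi\Big(\frac\la{1+\delta\la}\Big)\Big|\lesssim\sqrt\delta\,(1+\|g\|),\qquad\la\in\DD .
\]
So the $q_\delta$ are uniformly bounded on $\DD$, and they converge uniformly there if $\psi$ is uniformly continuous. Take $p_j=(1+\la)q_{\delta_j}$ with $\delta_j\to0$, and use \eqref{eqM}.
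\end{proof}

For $r>0$ let $J_r=r(1+r+Z)^{-1}$. Since $\Re(1+Z)\ge0$, we have $\|J_r\|\le1$, and hence $\|J_r(1+Z)\|=r\|1-J_r\|\le2r$. As $r\to0$ we have $J_re_\la\to0$ for each $\la\in\Omega$, so $J_r\to0$ strongly. For $X\in\{Z\}'$ put $X_r=(1-J_r)X$. By \eqref{eqtest},
\begin{equation}\label{eqXr}
\phi_{X_r}=(1+\la)\psi_r,\qquad\text{where }\ \psi_r=\frac{\phi_X}{1+r+\la}\in\HH_1 .
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{thmC}]
Apply Lemma \ref{lemapp} to $\psi_r$. The operators $p_j(Z)$ are uniformly bounded, and they converge to $X_r$ on each $e_\la$. So they converge strongly. Also $X_r\to X$ strongly as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $X\in\A\cap\{Z\}'$ and $f=\theta(X)$. For any polynomial $p$ and any $\la\in\Omega$, the number $\phi_X(\la)-p(\la)$ is an eigenvalue of $X-p(Z)$. By Lemma \ref{lemspec}, its modulus is at most $\|f-p\|$. Letting $p\to f$, we get $\phi_X=f$ on $\Omega$. By Theorem \ref{thmC}, $\theta$ is injective on $\A\cap\{Z\}'$ and $\|X\|\asymp\|f\|_\M$.

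Next we show that $X\in\A_Z$. Subtracting a constant, assume $f(-1)=0$. Given $\eta>0$, choose a polynomial $p$ with $p(-1)=0$ and $\|f-p\|<\eta$. By Theorem \ref{thmA}(i), $X=p(Z)+K+Y$ with $K$ compact and $\|Y\|<\eta$. As $r\to0$, both $J_rp(Z)$ and $J_rK$ tend to $0$ in norm. Hence $\|X-X_r\|=\|J_rX\|\to0$. The function $\psi_r$ in \eqref{eqXr} is uniformly continuous on $\DD$, so $X_r\in\A_Z$ by Lemma \ref{lemapp} and Theorem \ref{thmC}. Thus $X\in\A_Z$. The inclusion $\A_Z\subset\A\cap\{Z\}'$ is clear.

It remains to identify the range. The condition $\sqrt{1-a}\,N_a(f)\to0$ holds for polynomials and is preserved under limits in $\M$. So it holds on $\theta(\A_Z)$. Conversely, suppose $f\in A(\Lambda)$ satisfies it. Then $f\in\M$ by Corollary \ref{corext}(b). Proposition \ref{propsuf} gives $X\in\{Z\}'$ with $X-\gamma(f)\in\Nest\cap\K$. So $X\in\A\cap\{Z\}'$ and $\theta(X)=f$.
\end{proof}

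\begin{cor}\label{corsharp}
(i) $Z$ is reflexive, and $\A_Z$ contains no non-zero compact operator.

(ii) If $X\in\A_Z$ and $\theta(X)$ vanishes on $(-a,0)$ for some $a\in(0,1)$, then $\theta(X)$ vanishes on $\overline{\DD}$.

(iii) For each $m\ge1$ there is $X\in\A_Z$ such that $\theta(X)$ is not $C^m$ on $[-\frac2{2m+1},0)$.
\end{cor}
\begin{proof}
(i) An operator that preserves every invariant subspace of $Z$ has each $e_\la$ as an eigenvector. So it commutes with $Z$, and is in the strong closure of the polynomials in $Z$. The second claim is the injectivity of $\theta$ on $\A_Z$.

(ii) Apply Proposition \ref{propinv} to $D_a\theta(X)\in\HH_a$.

(iii) Let $s=\frac2{2m+1}$ and $g\in L^2[s,1]$. By Lemma \ref{lemcyc} with $\delta=\frac14$, and Lemma \ref{lemshift}, there are polynomials that converge to $\F_1g$ both in $\HH_1$ and uniformly on $\DD$. By \eqref{eqM}, $(1+\la)\F_1g\in\theta(\A_Z)$.

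Suppose all these functions were $C^m$ on $[-s,0)$. Then the $m$th forward difference quotients of $\la\mapsto e_\la$ at $-s$ would be weakly bounded in $L^2[s,1]$, and hence bounded. By Fatou's lemma, $\partial_\la^me_\la|_{\la=-s}$ would be in $L^2[s,1]$. But $e_\la(x)$ is a smooth positive function of $(\la,x)$ times $(x+\la)^{-1/\la-1}$, and $1/s-1=m-\frac12$. So this derivative is asymptotic to a non-zero multiple of $(x-s)^{-1/2}$ as $x\to s^+$, a contradiction.
\end{proof}

\section{Open Questions}

\begin{question}
What is the lattice of invariant subspaces of $Z$? By Theorem \ref{thmC}, every invariant subspace is hyperinvariant.
\end{question}

\begin{question}
What are the analogues of Theorems \ref{thmC} and \ref{thmD} on $L^p[0,1]$, for $1<p<\infty$?
\end{question}

\end{document}
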